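\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title[The number of colors in monochromatic sumsets]{The number of colors in monochromatic sumsets of reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if $2^{\aleph_0}\leq\aleph_n$, then $\R$ can be colored with $16n+72$ colors so that no infinite sumset $X+X$ is monochromatic. The previous bound was exponential in $n$, and a linear bound is best possible. The proof rests on a $\mathrm{ZFC}$ theorem which removes the arithmetic from the problem: up to a constant factor in the number of colors, the sumset property of $\R$ is equivalent to a partition property for unions of finite sets of reals. We also show that if Lebesgue measure extends to all sets of reals, then every finite coloring of $\R$ has an infinite monochromatic sumset.
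\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
For a commutative semigroup $A$ and $1\leq r<\omega$, we write $A\to^+(\aleph_0)_r$ if every $f:A\to r$ is constant on $X+X=\{x+y:x,y\in X\}$ for some infinite $X\subset A$.
\end{definition}

For $\mathbb{N}$ this relation fails with three colors, by Hindman \cite{Hindman}. It holds with two, by the recent solution of Owings's problem due to Huang, Lian, Shao, Xiao, Xu and Zhang \cite{Owings}. Leader and Russell \cite{LR} proved it for all $r$ in rational vector spaces of dimension at least $\beth_\omega$. For $\R$ the answer depends on the set theory:
\begin{enumerate}
\item Hindman, Leader and Strauss \cite{HLS} proved that $2^{\aleph_0}\leq\aleph_n$ implies $\R\not\to^+(\aleph_0)_r$ for $r=9\cdot 2^{n+4}$;
\item Komj\'ath, Leader, Russell, Shelah, Soukup and Vidny\'anszky \cite{six} used an $\omega_1$-Erd\H{o}s cardinal to get a model of $\R\to^+(\aleph_0)_r$ for all $r$;
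\item Zhang \cite{Zhang} showed that adding $\beth_\omega$ Cohen reals is enough for this, and that $\R\to^+(\aleph_0)_2$ is a theorem of $\mathrm{ZFC}$.
\end{enumerate}

For a fixed $r$, Zhang's argument needs only $\beth_{O(r)}$ Cohen reals, and Lambie-Hanson \cite{LH} lowered the number further. So $r$ colors can be handled with a continuum of size $\aleph_{O(r)}$, whereas \cite{HLS} excludes only sizes up to about $\aleph_{\log_2 r}$. These results suggest three questions.
\begin{enumerate}
\item How large must the continuum be for $\R\to^+(\aleph_0)_r$ to hold?
\item What combinatorial property of the continuum does the relation express?
\item Does it follow outright from a classical largeness hypothesis, such as real-valued measurability of the continuum?
\end{enumerate}
We believe that the last question goes back to the authors of \cite{six}. We answer the first up to a constant factor in the index of the aleph, and the third positively. Our answer to the second is the following relation, which makes no mention of addition.

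\begin{definition}\label{def:union}
A sequence $\langle a_i:i<\omega\rangle$ of finite subsets of $2^\omega$ is a \emph{convergent $\Delta$-system} if it can be written as $a_i=R\cup\{p^k_i:k<w\}$ with $w\geq1$, where
\begin{itemize}
\item the points $p^k_i$ ($k<w$, $i<\omega$) are distinct and lie outside $R$;
\item each sequence $\langle p^k_i:i<\omega\rangle$ converges to some $q^k\in 2^\omega$, and the limits $q^k$ ($k<w$) are distinct and lie outside $R$.
\end{itemize}
We write $2^\omega\to^\cup(\aleph_0)_r$ if for every $d:[2^\omega]^{<\omega}\to r$ there is a convergent $\Delta$-system such that $d$ is constant on $\{a_i\cup a_j:i\leq j<\omega\}$.
\end{definition}

\begin{theorem}\label{main}
Let $n<\omega$ and $1\leq r<\omega$.
\begin{enumerate}
\item\label{part1} We have
\[
\R\to^+(\aleph_0)_{16r+24}\ \Longrightarrow\ 2^\omega\to^\cup(\aleph_0)_r\ \Longrightarrow\ \R\to^+(\aleph_0)_r.
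\]
In particular, the sumset relation holds for all $r$ if and only if the union relation does.
\item\label{part2} If $2^{\aleph_0}\leq\aleph_n$, then $2^\omega\not\to^\cup(\aleph_0)_{n+3}$ and $\R\not\to^+(\aleph_0)_{16n+72}$.
\item\label{part3} If Lebesgue measure has a countably additive extension to all sets of reals, in particular if $2^{\aleph_0}$ is real-valued measurable, then $\R\to^+(\aleph_0)_r$.
\item\label{part4} Assume $\mathrm{GCH}$. After adding $\aleph_{2r}$ Cohen reals, $2^{\aleph_0}=\aleph_{2r}$ and $\R\to^+(\aleph_0)_r$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $m(r)$ be the least $m$ such that $2^{\aleph_0}=\aleph_m$ is consistent with $\R\to^+(\aleph_0)_r$. Parts (\ref{part2}) and (\ref{part4}) give
\[
\frac{r-72}{16}<m(r)\leq 2r.
\]
The lower bound is the new part. Part (\ref{part4}) is only a variant of the results of \cite{Zhang,LH}. We include it because it has a short proof from the lemma used for part (\ref{part3}).

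We do not determine $m(r)$ exactly, and we do not decide whether $\mathrm{ZFC}$ proves $\R\to^+(\aleph_0)_3$. Our colorings use the topology of $2^\omega$, so they do not apply to vector spaces of dimension $\aleph_n>2^{\aleph_0}$.
\end{remark}

The coloring in \cite{HLS} is built by induction on the dimension, and the number of colors doubles at each aleph. We use no such induction. Instead we index a Hamel basis by $2^\omega$ and look at the two closest points in the support of a vector. Together with a fixed number of arithmetic colors, this rules out every $X$ except those whose supports contain a convergent $\Delta$-system. In that case the support of $x+y$ arises from that of $x$ by splitting some points in two. We count certain of these splittings, and Kuratowski's free set theorem shows that the count grows by at least $1$ and at most $n+2$.

Several ingredients are borrowed. Lemma \ref{arith} is a simplified form of \cite[Theorem 2.5]{HLS}. The pigeonhole argument in Lemma \ref{frame} is that of \cite{LR}, carried out on blocks of type $\omega+1$ as in \cite{six,Zhang}. Splitting levels in $2^\omega$ are a standard tool; they appear in \cite{six}, and Raghavan and Todorcevic \cite{RT} used them to color tuples of reals when $2^{\aleph_0}=\aleph_n$. The two claims in the proof of part (\ref{part3}) adapt the usual proof of the Ionescu-Tulcea theorem and a standard argument about spreadable random sequences.

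\begin{notation}
We view $\R$ as a rational vector space with basis $\langle e_p:p\in2^\omega\rangle$. For $z\in\R$, $z(p)$ is the coefficient of $e_p$ and $\supp(z)=\{p:z(p)\neq0\}$. For distinct $p,q\in 2^\omega$, let $\Delta(p,q)=\min\{m:p(m)\neq q(m)\}$. The $2$-adic valuation of a nonzero rational $t$ is $v(t)$. We fix a well-ordering $\prec$ of $2^\omega$ and a well-ordering of $[2^\omega]^2$. The \emph{closest pair} of a finite set $a\subset2^\omega$ with $|a|\geq2$ is the first pair $\{p,q\}\subset a$ among those maximizing $\Delta(p,q)$.
\end{notation}

\section{The proof of Theorem \ref{main}}

\begin{definition}
A convergent $\Delta$-system, written as in Definition \ref{def:union}, is \emph{separated at $L$} if the points of $R\cup\{q^k:k<w\}$ have distinct restrictions to $L$, and $p^k_i\res L=q^k\res L$ for all $k$ and $i$. For $i\neq j$ we call $p^k_i$ and $p^k_j$ \emph{twins}.
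\end{definition}

Every convergent $\Delta$-system is separated at some $L$ once finitely many terms are deleted. In that case, distinct points $p,q\in a_i\cup a_j$ satisfy $\Delta(p,q)\geq L$ if and only if they are twins.

We begin with part (\ref{part1}), for which we first need to control the coefficients.

\begin{lem}\label{arith}
There is a coloring $f_0$ of $\R$ with $8$ colors such that whenever $X+X$ is monochromatic under $f_0$, the elements of $X$ have supports of bounded size and their coefficients come from a finite set.
\end{lem}

\begin{proof}
Let $\|z\|=\sum_p|z(p)|$. Let $D(z)$ be the largest prime power dividing the denominator of some coefficient of $z$, with $D(z)=1$ if all coefficients are integers. Put $H(z)=\max\{\|z\|,D(z)\}$. For each odd prime $\ell$, doubling is a permutation of $\mathbb{F}_\ell^\times$ without fixed points. So we can fix $\chi_\ell:\mathbb{F}_\ell^\times\to3$ with $\chi_\ell(2t)\neq\chi_\ell(t)$ for all $t$.

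We color $0$ arbitrarily, and use three disjoint palettes for $z\neq0$.
\begin{enumerate}
\item[(a)] If $\|z\|\geq D(z)$, the color is $\lfloor\frac32\log_2\|z\|\rfloor \bmod 3$.
\item[(b)] If $\|z\|<D(z)=2^e$, the color is $e\bmod 2$.
\item[(c)] If $\|z\|<D(z)=\ell^e$ with $\ell$ an odd prime, let $p$ be $\prec$-least such that $\ell^e$ divides the denominator of $z(p)$. The color is $\chi_\ell(\ell^ez(p)\bmod\ell)$.
\end{enumerate}

Suppose $X+X$ is monochromatic. It suffices to show that $H$ is bounded on $X$: if $H(x)\leq N$, then all coefficients of $x$ are multiples of $1/N!$ and $\|x\|\leq N$. So assume that $x_j\in X$ and $H(x_j)\to\infty$. Fix $u\in X$ and let $y_j=u+x_j$. Since $H(x_j)\leq H(y_j)+H(u)$, we have $H(y_j)\to\infty$. We show that $f_0(y_j)\neq f_0(2x_j)$ for large $j$, distinguishing cases by the palette of the color of $X+X$.

In case (a), $\|y_j\|\to\infty$, so $\|2x_j\|/\|y_j\|\to2$. The two integer parts therefore differ by $1$ or $2$ for large $j$.

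In cases (b) and (c), $D(y_j)\to\infty$, so we may assume that $D(y_j)>D(u)$. A prime power greater than $D(u)$ divides the denominator of $y_j(p)$ if and only if it divides that of $x_j(p)$. Hence $D(x_j)=D(y_j)$. In case (b) this number is $2^e$, and $D(2x_j)$, being a power of $2$, is $2^{e-1}$. In case (c) we have $D(2x_j)=D(y_j)=\ell^e$, and the same point $p$ is selected for both vectors. As $\ell^eu(p)\equiv0\pmod\ell$, the residue for $2x_j$ is twice the residue for $y_j$. In both cases the colors differ.
\end{proof}

\begin{proof}[Proof of part (\ref{part1})]
First assume $2^\omega\to^\cup(\aleph_0)_r$, and let $f:\R\to r$. For a finite $a\subset2^\omega$ and $p\in a$, let $h_a(p)$ be the number of distinct values $\Delta(p,q)$ with $q\in a\setminus\{p\}$. Put
\[
z_a=\sum_{p\in a}2^{-h_a(p)}e_p .
\]
Take a convergent $\Delta$-system whose pairwise unions are monochromatic for $a\mapsto f(z_a)$. We may assume that it is separated. Let $i\neq j$. For $p\in R$, the numbers $h_{a_i}(p)$, $h_{a_j}(p)$ and $h_{a_i\cup a_j}(p)$ are equal. For $p\in a_i\setminus R$, the twin of $p$ contributes exactly one new value, so $h_{a_i\cup a_j}(p)=h_{a_i}(p)+1$; likewise for $p\in a_j\setminus R$. Thus
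\[
z_{a_i\cup a_j}=\tfrac12z_{a_i}+\tfrac12z_{a_j},
\]
and this also holds when $i=j$. So $X=\{\frac12z_{a_i}:i<\omega\}$ is infinite and $X+X$ is monochromatic under $f$.

For the other implication, let $d$ witness $2^\omega\not\to^\cup(\aleph_0)_r$. We define a coloring $f_1$ of $\R$ with two disjoint palettes. Suppose $|\supp(z)|\geq2$, and let $s,t$ be the coefficients of $z$ at the closest pair of $\supp(z)$.
\begin{enumerate}
\item[(i)] If $s\neq t$, let $f_1(z)=(v(s)+v(t))\bmod3$.
\item[(ii)] If $s=t$, let $f_1(z)=\bigl(v(t)\bmod2,\ d(\supp(z))\bigr)$.
\end{enumerate}
Vectors with smaller support get any color from palette (i). The coloring $f=(f_0,f_1)$ has at most $8(2r+3)=16r+24$ colors. Suppose that $X$ is infinite and $X+X$ is monochromatic under $f$.

By Lemma \ref{arith} and the compactness of $2^\omega$, there are distinct $x_i\in X$ ($i<\omega$) of the form
\[
x_i=\sum_{k<K}t_k\,e_{p^k_i},
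\]
where the $t_k$ are nonzero, the $K$ points $p^k_i$ are distinct for each $i$, and each sequence $\langle p^k_i:i<\omega\rangle$ is constant or injective and converges to some $q^k$. Call $k$ \emph{moving} if its sequence is injective. Some $k$ is moving, since the $x_i$ are distinct. After thinning, the points $p^k_i$ with $k$ moving are distinct from each other and from all the limits $q^l$.

Let $R$ be the set of values of the constant sequences. For $i\neq j$, the vector $x_i+x_j$ has support $\supp(x_i)\cup\supp(x_j)$. It agrees with $2x_j$ on $R$, and it has coefficient $t_k$ at $p^k_i$ and at $p^k_j$ when $k$ is moving.

\smallskip
\emph{Case 1: $q^k=q^l$ for some $k\neq l$.}
Then the largest value of $\Delta$ on $\supp(x_j)$ tends to infinity with $j$. No point of $\supp(x_0)\setminus R$ is one of the limits. Hence $\Delta$ is bounded, independently of $j$, on those pairs from $\supp(x_0+x_j)$ which contain such a point. So for large $j$ the supports of $2x_j$ and $x_0+x_j$ have the same closest pair, and this pair is not contained in $R$.

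Passing from $2x_j$ to $x_0+x_j$ therefore halves one or both of the coefficients at this pair, and leaves any remaining one unchanged. If the color is in palette (i), then $v(s)+v(t)$ drops by $1$ or $2$. If it is in palette (ii), then the coefficients are equal before and after, so both are halved and the parity of $v(t)$ changes. Either way $f_1(2x_j)\neq f_1(x_0+x_j)$, a contradiction.

\smallskip
\emph{Case 2: the limits $q^k$ are distinct.}
Then the sets $a_i=\supp(x_i)$ form a convergent $\Delta$-system, which we may assume is separated. For $i\neq j$, the closest pair of $a_i\cup a_j$ consists of twins, and $x_i+x_j$ has equal coefficients at twins. So the color of $X+X$ under $f_1$ is in palette (ii). Its second entry equals $d(a_i\cup a_j)$ for all $i\leq j$, which contradicts the choice of $d$.
\end{proof}

We turn to part (\ref{part2}). We use the following direction of Kuratowski's theorem \cite{Kuratowski}; see also \cite[Theorem 46.1]{EHMR}.

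\begin{lem}[Kuratowski]\label{kur}
If $|B|\leq\aleph_n$, then there is $g:[B]^{n+1}\to[B]^{<\omega}$ such that every $U\in[B]^{n+2}$ has an element $u$ with $u\in g(U\setminus\{u\})$.
\end{lem}

\begin{proof}[Proof of part (\ref{part2})]
By part (\ref{part1}), it is enough to prove that $2^\omega\not\to^\cup(\aleph_0)_{n+3}$. Fix $g$ as in Lemma \ref{kur} for $B=2^\omega$. For a finite $a\subset 2^\omega$, define the finite set
\[
\cl(a)=a\cup\bigcup\{g(s):s\in[a]^{n+1}\}.
\]

We build $a$ in stages. For $m<\omega$, let $a^{(m)}$ consist of those $p\in a$ which are $\prec$-least in $\{q\in a:q\res m=p\res m\}$. These sets increase with $m$ and are eventually equal to $a$. Also $(a^{(m)})^{(l)}=a^{(l)}$ for $l\leq m$. For $l<m$, the set of points that split between stages $l$ and $m$ is
\[
S_a(l,m)=\{p\in a^{(l)}: q\res l=p\res l\text{ for some }q\in a^{(m)}\setminus a^{(l)}\}.
\]
Call the interval $(l,m]$ \emph{free for $a$} if
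\[
S_a(l,m)\not\subset\cl\bigl(a^{(l)}\setminus S_a(l,m)\bigr).
\]
Whether this holds depends only on $l$, $m$ and $a^{(m)}$.

Let $m_0=0$. Given $m_t$, let $m_{t+1}$ be the least $m$ such that $(l,m]$ is free for $a$ for some $l$ with $m_t\leq l<m$, if there is such an $m$. We call $m_1,m_2,\ldots$ the \emph{marks} of $a$.

If $a^{(L)}=a$, then all marks of $a$ are at most $L$. Indeed, a free interval $(l,m]$ has $S_a(l,m)\neq\emptyset$, so $l<L$; and if $m>L$, then $S_a(l,L)=S_a(l,m)$, so $(l,L]$ is free as well. Let $N(a)$ be the number of marks of $a$, and put
\[
d(a)=N(a)\bmod(n+3).
\]

Let $\langle a_i:i<\omega\rangle$ be a convergent $\Delta$-system, written as in Definition \ref{def:union}. After thinning, we may assume that it is separated at some $L$, that each sequence $\langle p^k_i:i<\omega\rangle$ is $\prec$-increasing, and that $p^0_0$ is not in the finite set $\cl(R)$. Put $a=a_0$ and $b=a_0\cup a_1$. The following claim gives $d(a)\neq d(b)$ and completes the proof.

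\begin{claim}
$1\leq N(b)-N(a)\leq n+2$.
\end{claim}

\begin{proof}[Proof of the claim]
Write $\Delta_k=\Delta(p^k_0,p^k_1)$, so that $\Delta_k\geq L$. For $L\leq l<m$ we have
\[
b^{(l)}=a\cup\{p^k_1:\Delta_k<l\}\qquad\text{and}\qquad S_b(l,m)=\{p^k_0:l\leq\Delta_k<m\}.
\]
In particular $b^{(L)}=a=a^{(L)}$. So the marks of $a$ are exactly the marks of $b$ which are at most $L$, and $N(b)-N(a)$ is the number of marks of $b$ above $L$.

For large $M$ we have $S_b(L,M)=a\setminus R$ and $b^{(L)}\setminus S_b(L,M)=R$. Since $p^0_0\notin\cl(R)$, the interval $(L,M]$ is free for $b$. Hence the sequence of marks of $b$ does not stop at or below $L$, and $N(b)-N(a)\geq1$.

Suppose that $b$ has $n+3$ marks above $L$. Between any two consecutive ones lies a free interval. We get $n+2$ pairwise disjoint intervals $(l_s,l'_s]$, $s<n+2$, which are free for $b$ and satisfy $l_s\geq L$. By the displayed formula, the sets $S_s=S_b(l_s,l'_s)$ are pairwise disjoint subsets of $a$. Choose
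\[
u_s\in S_s\setminus\cl\bigl(b^{(l_s)}\setminus S_s\bigr),
\]
and let $U=\{u_s:s<n+2\}$. For each $s$,
\[
U\setminus\{u_s\}\subset a\setminus S_s\subset b^{(l_s)}\setminus S_s ,
\]
so $u_s\notin g(U\setminus\{u_s\})$. This contradicts the choice of $g$.
\end{proof}
\end{proof}

It remains to prove the positive parts (\ref{part3}) and (\ref{part4}). By part (\ref{part1}), it suffices in both to establish $2^\omega\to^\cup(\aleph_0)_r$. We do so by finding the following configuration.

\begin{definition}
Let $d:[2^\omega]^{<\omega}\to r$. For a finite $F\subset2^\omega$ and $m<\omega$, the \emph{$(F,m)$-profile} of $p\in2^\omega$ is the pair
\[
\bigl(p\res m,\ \langle d(s\cup\{p\}):s\subset F\rangle\bigr).
\]
A \emph{frame} for $d$ is a family of distinct points $p^k_i\in 2^\omega$ ($k<r$, $i\leq\omega$) with the following property. For all $k<r$ and $m<\omega$, and every finite set $F$ of points of the family with $p^k_\omega\notin F$, the set
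\[
I(k,F,m)=\{i<\omega:p^k_i\text{ and }p^k_\omega\text{ have the same $(F,m)$-profile}\}
\]
is infinite.
\end{definition}

\begin{lem}\label{frame}
If $d:[2^\omega]^{<\omega}\to r$ has a frame, then $d$ is constant on the pairwise unions of some convergent $\Delta$-system.
\end{lem}

\begin{proof}
The sets $I(k,F,m)$ decrease as $F$ and $m$ grow. So for each $k<r$ there is a nonprincipal ultrafilter $\mathcal{U}_k$ on $\omega$ containing all of them. Let $E=\{p^k_\omega:k<r\}$, and for $l\leq r$ put
\[
\rho_l=\lim_{i_0\to\mathcal{U}_0}\cdots\lim_{i_{l-1}\to\mathcal{U}_{l-1}}d\bigl(E\cup\{p^k_{i_k}:k<l\}\bigr).
\]
Among these $r+1$ colors two agree, say $\rho_{l'}=\rho_l=\rho$ with $l'<l$.

For a tuple $t=(i_{l'},\ldots,i_{l-1})$ let $b(t)=\{p^k_{i_k}:l'\leq k<l\}$. Write $\lim_t$ for the iterated limit along $\mathcal{U}_{l'},\ldots,\mathcal{U}_{l-1}$; it is the limit along a single ultrafilter $\mathcal{U}$ on tuples. Since $\rho_{l'}=\rho_l=\rho$, we can choose $i_0,\ldots,i_{l'-1}$ so that $R_0=\{p^k_{i_k}:k<l'\}$ satisfies
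\[
d(E\cup R_0)=\rho\qquad\text{and}\qquad\lim_t d(E\cup R_0\cup b(t))=\rho.
\]
Let $Q=\{p^k_\omega:l'\leq k<l\}$ and $R=R_0\cup(E\setminus Q)$, so that $R\cup Q=E\cup R_0$. For every finite set $s$ of points of the frame which is disjoint from $Q$, we have
\begin{equation}\tag{$*$}
\lim_t d(s\cup b(t))=d(s\cup Q).
\end{equation}
To see this, evaluate the limits starting with the innermost. The limit along $\mathcal{U}_k$ replaces $p^k_{i_k}$ by $p^k_\omega$, because $p^k_\omega$ is not among the other points present.

Now choose tuples $t_j$ by recursion on $j<\omega$ so that
\begin{itemize}
\item $d(R\cup b(t_j))=\rho$ and $d(R\cup Q\cup b(t_j))=\rho$;
\item $d(R\cup b(t_i)\cup b(t_j))=\rho$ for all $i<j$;
\item $b(t_j)$ is disjoint from all earlier $b(t_i)$, and its point from block $k$ agrees with $p^k_\omega$ on the first $j$ digits.
\end{itemize}
Each requirement holds for a set of tuples in $\mathcal{U}$. For the first we use $(*)$ with $s=R$, together with the choice of $R_0$. For the second we use $(*)$ with $s=R\cup b(t_i)$, together with the first requirement for $t_i$. The sets $a_j=R\cup b(t_j)$ form a convergent $\Delta$-system with set of limits $Q$, and $d(a_i\cup a_j)=\rho$ for all $i\leq j$.
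\end{proof}

\begin{proof}[Proof of part (\ref{part3})]
The hypothesis gives a countably additive probability measure $\mu$ on all subsets of $2^\omega$ which vanishes on singletons. Fix $d:[2^\omega]^{<\omega}\to r$. We find a frame for $d$.

Order $J=r\times(\omega+1)$ lexicographically. A \emph{cylinder} is a subset $C$ of $(2^\omega)^J$ whose membership depends only on finitely many coordinates $\iota_0<\cdots<\iota_{k-1}$. For such $C$ put
\[
P(C)=\int\cdots\int 1_C\ d\mu(x_{\iota_{k-1}})\cdots d\mu(x_{\iota_0}),
\]
where the largest coordinate is integrated first. All integrands are measurable, since $\mu$ measures every set, and we never change the order of integration. Then $P$ is a finitely additive probability on the cylinders. It is unchanged when the coordinates of a cylinder are moved by an order-preserving map.

\begin{claim}\label{compact}
If $C_j$ $(j<\omega)$ are cylinders and $\sum_jP(C_j)<1$, then some $x\in(2^\omega)^J$ lies in no $C_j$.
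\end{claim}

\begin{proof}[Proof of the claim]
Let $A_j$ be the complement of $C_0\cup\cdots\cup C_j$. There is $\varepsilon>0$ with $P(A_j)\geq\varepsilon$ for all $j$. For $y$ defined on an initial segment of $J$, let $P(A_j\mid y)$ be obtained by substituting $y$ and integrating over the remaining coordinates. We define $x$ by recursion along $J$, so that each initial segment $y$ of $x$ satisfies $P(A_j\mid y)\geq\varepsilon$ for all $j$.

At a successor step, $P(A_j\mid y)=\int P(A_j\mid y^\frown p)\,d\mu(p)$, and the integrands decrease with $j$. By dominated convergence their infimum has integral at least $\varepsilon$, so it is at least $\varepsilon$ at some $p$. At a limit step the requirement persists, since each $A_j$ depends on finitely many coordinates. At the end, $P(A_j\mid x)=1_{A_j}(x)$, so $x\in A_j$ for all $j$.
\end{proof}

Fix $k<r$, $m<\omega$ and a finite $F\subset J\setminus\{(k,\omega)\}$. By the profile of a coordinate $x_\iota$ we mean
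\[
\bigl(x_\iota\res m,\ \langle d(\{x_\nu:\nu\in s\}\cup\{x_\iota\}):s\subset F\rangle\bigr).
\]
It has at most $K=2^m r^{2^{|F|}}$ possible values. Given $N$, choose natural numbers $i_1<\cdots<i_N$ which are greater than $m$ and greater than every $i$ with $(k,i)\in F$. Let $C(k,F,m)$ be the cylinder on which none of the $x_{(k,i_t)}$ has the same profile as $x_{(k,\omega)}$.

\begin{claim}\label{small}
$P(C(k,F,m))\leq K/(N+1)$.
\end{claim}

\begin{proof}[Proof of the claim]
Put $i_{N+1}=\omega$. For $1\leq t\leq N+1$, let $B_t$ be the cylinder on which the profile of $x_{(k,i_t)}$ differs from that of $x_{(k,i_s)}$ for every $s<t$. No $x$ lies in more than $K$ of these cylinders, so $\sum_tP(B_t)\leq K$.

The indices $(k,i_t)$ and $(k,\omega)$ occupy the same position relative to the set $F\cup\{(k,i_s):s<t\}$. So replacing the first by the second in the definition of $B_t$ does not change the probability. The resulting cylinder contains $B_{N+1}$. Hence $P(B_t)\geq P(B_{N+1})$ for every $t$, and $B_{N+1}=C(k,F,m)$.
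\end{proof}

There are countably many triples $(k,F,m)$. By Claim \ref{small} we can choose $N$ for each so that the numbers $P(C(k,F,m))$ have sum less than $1$. The countably many cylinders $\{x:x_\iota=x_\nu\}$ with $\iota\neq\nu$ have probability $0$. By Claim \ref{compact}, some $x$ avoids all of these cylinders. The points $p^k_i=x_{(k,i)}$ are distinct, and each of the sets $I(k,F,m)$ has an element above $m$. Since these sets decrease with $m$, they are infinite. So we have a frame, and Lemma \ref{frame} applies.
\end{proof}

\begin{proof}[Proof of part (\ref{part4})]
Let $\lambda=\aleph_{2r}$, and force with finite partial functions from $\lambda$ to $2$. By $\mathrm{GCH}$, the continuum of the extension is $\lambda$. Let $\dot b_\alpha$ ($\alpha<\lambda$) be names for distinct elements of $2^\omega$, and let $\dot d$ be a name for a coloring of $[2^\omega]^{<\omega}$ with $r$ colors. We find a frame among the $\dot b_\alpha$.

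For a finite $F\subset\lambda$, $m<\omega$ and $\alpha<\lambda$, consider the $(\{\dot b_\gamma:\gamma\in F\},m)$-profile of $\dot b_\alpha$, with its second entry indexed by the subsets of $F$. Fix a maximal antichain $\{\sigma(F,m,\alpha,t):t<\omega\}$ of conditions deciding it, with repetitions allowed. The \emph{code} of such a condition consists of the profile it decides and the list of its values, in increasing order of its domain. Let $\xi(F,m,\alpha,t,h)$ be the $h$-th element of its domain, when this exists.

Say that $\alpha$ and $\beta$ are \emph{alike over} $Y\subset\lambda$ if for all finite $F\subset Y$, all $\gamma\in Y$ and all $m,t,h<\omega$:
\begin{itemize}
\item $\alpha=\gamma$ if and only if $\beta=\gamma$;
\item $\sigma(F,m,\alpha,t)$ and $\sigma(F,m,\beta,t)$ have the same code;
\item $\xi(F,m,\alpha,t,h)=\xi(F,m,\gamma,t,h)$ if and only if $\xi(F,m,\beta,t,h)=\xi(F,m,\gamma,t,h)$, where an equality requires both sides to exist.
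\end{itemize}
For infinite $Y$ this equivalence relation has at most $2^{|Y|}$ classes.

We choose $\alpha^k_i<\omega_{2k+2}$ ($i\leq\omega$) for $k=r-1,\ldots,0$ in turn. Let
\[
Y_k=\omega_{2k}\cup\{\alpha^l_i:k<l<r,\ i\leq\omega\}.
\]
Since $2^{|Y_k|}=\aleph_{2k+1}$, closing off in $\omega$ steps gives $Z\subset\omega_{2k+2}$ of size at most $\aleph_{2k+1}$ such that for every finite $u\subset Z$, every class over $Y_k\cup u$ which meets $\omega_{2k+2}$ meets $Z$. Pick $\alpha^k_\omega\in\omega_{2k+2}\setminus(Z\cup Y_k)$. Then recursively pick $\alpha^k_i\in Z$ so that $\alpha^k_i$ and $\alpha^k_\omega$ are alike over $Y_k\cup\{\alpha^k_j:j<i\}$. All the chosen ordinals are distinct, and $Y_k$ contains every block other than the $k$-th.

We claim that the points $\dot b_{\alpha^k_i}$ are forced to form a frame. Fix $k$, $m$, a finite set $F$ of chosen ordinals with $\alpha^k_\omega\notin F$, and a condition $\tau$. For $i\leq\omega$ write $\sigma_i=\sigma(F,m,\alpha^k_i,t)$, where $t$ is chosen so that $\sigma_\omega$ is compatible with $\tau$. Extending $\tau$, we may assume that $\tau\supset\sigma_\omega$. For all large $i$ we have $F\subset Y_k\cup\{\alpha^k_j:j<i\}$, so $\sigma_i$ has the same code as $\sigma_\omega$. By density, it is enough to show that all but finitely many $\sigma_i$ are compatible with $\tau$.

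Suppose not. Then there are $\eta\in\dom(\tau)$ and $h<\omega$ such that for infinitely many $i$, the $h$-th element of $\dom(\sigma_i)$ is $\eta$ and $\sigma_i(\eta)\neq\tau(\eta)$. Take two large such indices $i<j$. Since $\alpha^k_j$ and $\alpha^k_\omega$ are alike over a set containing $F\cup\{\alpha^k_i\}$, the $h$-th element of $\dom(\sigma_\omega)$ is also $\eta$. As the codes agree, $\sigma_\omega(\eta)=\sigma_j(\eta)\neq\tau(\eta)$, which contradicts $\tau\supset\sigma_\omega$.

So every $r$-coloring of $[2^\omega]^{<\omega}$ in the extension has a frame. Lemma \ref{frame} and part (\ref{part1}) give $\R\to^+(\aleph_0)_r$.
\end{proof}

\end{document}
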